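# Automorphic Lie algebras and modular forms with arbitrary monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify automorphic Lie algebras for every complex simple Lie algebra, every quotient curve of finite type with at least one puncture, and every action, inner or outer. We give a normal form, a complete isomorphism invariant, and all values of that invariant. We then determine exactly which representations of the modular group satisfy the Kac-type isomorphism of Knibbeler, Lombardo and Veselov. Finally, we solve the problem of Franc and Mason of determining all possible generator weights of vector-valued modular forms for irreducible representations of $SL_2(\mathbb Z)$. In particular, the conjectured three-term inequality is false, and first fails in dimension 13.

## 1. Results

Knibbeler, Lombardo and Veselov [KLV] described the Lie algebra of $\mathfrak g$-valued modular forms when the action on $\mathfrak g$ extends to $SL_2(\mathbb C)$. They asked what happens for other representations. We treat three parts of this question: the weight zero algebra, the graded algebra, and the generator weights.

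### 1.1. The classification of automorphic Lie algebras

Let $\mathfrak g$ be a complex simple Lie algebra, with Cartan subalgebra $\mathfrak h$ and Chevalley root vectors $e_\alpha$. Write $\operatorname{Aut}\mathfrak g=G\rtimes\mathrm{Out}$, where $G$ is the identity component and $\mathrm{Out}$ is the group of diagram automorphisms.

Let $\Gamma$ act faithfully, holomorphically and properly discontinuously on a connected Riemann surface $X$. Assume that $Y=\Gamma\backslash X$ is a compact Riemann surface minus a nonempty finite set, and that $X\to Y$ has finitely many branch points. Let $\mathcal O$ be the ring of regular functions on the affine curve $Y$, and $K$ its fraction field.

For $\rho:\Gamma\to\operatorname{Aut}\mathfrak g$, the *automorphic Lie algebra* $\mathfrak A(\rho)$ consists of the holomorphic maps $f:X\to\mathfrak g$ with $f(\gamma x)=\rho(\gamma)f(x)$ and moderate growth at the punctures. Moderate growth means that, in a local coordinate $q$ at a puncture, each branch of $f$ is $O(|q|^{-N})$ on sectors. This includes the algebras of Lombardo and Mikhailov [LM] and, for $\Gamma\subset PSL_2(\mathbb Z)$, the weight zero algebras of [KLV].

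**Previous results.** Beyond Kac's twisted loop algebras [Ka], the main known cases were:

* $\mathfrak{sl}_2$ on the sphere [LS] and on tori [KLO];
* $\mathfrak{sl}_n$ on the sphere, for inner actions without invariants, which forces $n\le6$ [KLS];
* actions factoring through $SL_2(\mathbb C)$, on the half-plane [KLV] and on the sphere [Kn].

The paper [Kn] solves the existence of Cartan subalgebras, the determination of structure constants, and one direction of the isomorphism question for this last class. It leaves the other direction open. The local structure was studied in [DKL]. Free actions of finite groups give twisted forms, which are treated by torsor methods in [Pi, CGP].

**Types.** For $\mu\in\mathrm{Out}$, let $C_\mu\subset\mathfrak h_{\mathbb R}^\mu$ be the closed fundamental alcove. It is a simplex whose vertices correspond to the nodes of the affine Dynkin diagram of $(\mathfrak g,\mu)$. Every $\sigma\in G\mu$ of finite order is $G$-conjugate to
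$$\mu\exp(2\pi i\operatorname{ad}\theta),\qquad\theta\in C_\mu; \tag{1.1}$$
see [Ka, Ch. 8].

The *type* $J(\sigma)$ is the set of nodes at which the barycentric (Kac) coordinates of $\theta$ are nonzero, taken modulo a group $\Omega_\mu$. Here $\Omega_1=P^\vee/Q^\vee$, acting in the usual way on the extended diagram. For $\mu\ne1$, $\Omega_\mu$ is the symmetry group of the twisted diagram, of order at most 2. We will see that $J(\sigma)$ is well defined. The group $\mathrm{Out}$ acts on types by $\delta J(\sigma)=J(\delta\sigma\delta^{-1})$.

**Data.** Whenever a point has a stabiliser of order $e$, call the generator that rotates by $2\pi/e$ *canonical*. A *datum* for $\mathfrak g$ consists of:

* a connected smooth affine curve $\tilde Y$ with a faithful action of a subgroup $\Theta\subset\mathrm{Out}$;
* for each $p\in\tilde Y$, a type $J_p$ for the canonical generator $\mu_p$ of $\Theta_p$.

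We require $J_{\mu p}=\mu J_p$ for $\mu\in\Theta$, and $J_p=J(1)$ for all but finitely many $p$. Two data are *equivalent* if there are $\delta\in\mathrm{Out}$ and an isomorphism $\varphi:\tilde Y\to\tilde Y'$ with
$$\Theta'=\delta\Theta\delta^{-1},\qquad\varphi(\mu p)=\delta\mu\delta^{-1}\varphi(p),\qquad J'_{\varphi(p)}=\delta J_p .$$

Let $\bar\rho:\Gamma\to\mathrm{Out}$ be the outer part of $\rho$. The datum of $\rho$ is
$$\tilde Y=\ker\bar\rho\backslash X,\qquad\Theta=\bar\rho(\Gamma),\qquad J_p=J(\rho(\gamma_x)),$$
where $x\in X$ lies over $p$ and $\gamma_x$ is the canonical generator of $\Gamma_x$.

Let $\mathfrak q$ be the Lie algebra of $\Theta$-equivariant rational maps $\tilde Y\to\mathfrak g$. Write its elements as $f=f_0+\sum f_\alpha e_\alpha$, with $f_0$ valued in $\mathfrak h$. For each $y\in Y$ choose $x\mapsto p\mapsto y$, and choose $\theta_y$ as in (1.1) for $\rho(\gamma_x)$, taking $\theta_y=0$ if $\gamma_x=1$. Let $v_y$ be the order of vanishing at $p$, divided by $|\Theta_p|$.

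**Theorem A.**

1. *(Normal form.) A meromorphic gauge transformation $X\to G$ maps $\mathfrak A(\rho)$ isomorphically onto*
$$\mathfrak N=\{f\in\mathfrak q:\ v_y(f_0)\ge0,\ \ v_y(f_\alpha)\ge-\alpha(\theta_y)\ \text{ for all }y,\alpha\}.$$
2. *(Isomorphisms.) Two automorphic Lie algebras, for any surfaces, groups and actions, are isomorphic as complex Lie algebras if and only if their simple Lie algebras are isomorphic and their data are equivalent.*
3. *(Existence.) Every datum occurs, and it occurs with $\Gamma$ finite.*

For an inner action, the normal form is
$$\mathfrak A(\rho)\cong(\mathfrak h\otimes\mathcal O)\oplus\bigoplus_\alpha\Big(e_\alpha\otimes\prod_y\mathfrak m_y^{-\lfloor\alpha(\theta_y)\rfloor}\Big),$$
where $\mathfrak m_y$ is the maximal ideal of $y$. If moreover $Y\subset\mathbb A^1$, with coordinate $j$, there is a Chevalley basis over $\mathcal O$. The bracket of the root vectors for $\alpha$ and $\beta$ is the usual one multiplied by
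$$\prod_y\,(j-j(y))^{\lfloor(\alpha+\beta)(\theta_y)\rfloor-\lfloor\alpha(\theta_y)\rfloor-\lfloor\beta(\theta_y)\rfloor}.$$
The Onsager relation $[e,f]=j(j-1728)h$ of [KLV] is a special case.

For example, all actions of $PSL_2(\mathbb Z)=\mathbb Z/2*\mathbb Z/3$ together give exactly three algebras for $\mathfrak{sl}_2$ and fifteen for $E_8$. Parts 2 and 3 also show that every automorphic Lie algebra is isomorphic to an equivariant map algebra for a finite group. So the classification of finite-dimensional irreducible representations in [NSS] applies to all of them.

### 1.2. The graded algebra

Put $S=\mathbb C[E_4,E_6]$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $q=e^{2\pi i\tau}$, and let $\Delta$ be the discriminant. For $\rho:SL_2(\mathbb Z)\to GL(V)$, write $\rho(T)=e^{2\pi iL}$, where the eigenvalues of $L$ have real part in $[0,1)$.

A *form of weight $k$* is a holomorphic $F:\mathbb H\to V$ with $F(\gamma\tau)=(c\tau+d)^k\rho(\gamma)F(\tau)$. The graded module $M(\rho)$ is spanned by the forms with $q^{-L}F$ holomorphic at $q=0$, or equivalently with polynomial growth in vertical strips. Allowing a pole at $q=0$ gives $M^!(\rho)$.

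**Theorem B.** *Let $\rho:SL_2(\mathbb Z)\to\operatorname{Aut}\mathfrak g$ be any homomorphism. Below, $\cong$ means an isomorphism of graded Lie algebras over $S$, for some $\mathbb Z$-grading of $\mathfrak g$.*

1. *$M(\rho)\cong\mathfrak g\otimes S$ if and only if all eigenvalues of $\rho(T)$ are positive real numbers.*
2. *$M^!(\rho)\cong\mathfrak g\otimes S[\Delta^{-1}]$ if and only if $\rho(T)$ lies in the identity component of the centraliser of $\rho(-I)$. When $\rho(-I)=1$, this says that $\rho$ is inner.*

So the hypothesis of [KLV], that $\rho$ extends to $SL_2(\mathbb C)$, can be replaced by unipotence of $\rho(T)$. The existence half is a version of Grothendieck's splitting theorem for orbifold lines; compare [MT].

### 1.3. The weights

The module $M(\rho)$ is free over $S$, of rank $d=\dim V$ [MM, CF]. Let $m_k$ be the number of free generators of weight $k$. The sequence $(m_k)$ is the *weight profile* of $\rho$, and it determines the dimensions of all the spaces $M_k(\rho)$.

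Franc and Mason [FM] posed the problem of determining which profiles occur for irreducible $\rho$. They gave the list for $d\le5$, and necessary conditions in general. They also proposed the *three-term inequality*
$$m_k\le m_{k-2}+m_{k+2}\qquad(\rho\text{ irreducible},\ d\ge2),$$
which is stated as a conjecture by Franc and Rayan [FR]. It was known for unitary $\rho$ and for $d\le12$, and [FR] proves an analogue for certain Higgs bundles.

For a finitely supported sequence $(m_k)_{k\in\mathbb Z}$ of nonnegative integers, put
$$c_k=m_{k-2}-m_k+m_{k+2},\qquad n_k=\max(0,-c_k).$$
A *string* is a set of integers of the form $\{a,a+2,\dots,b\}$.

**Theorem C.** *A sequence with $\sum m_k\ge3$ is the weight profile of an irreducible representation of $SL_2(\mathbb Z)$ if and only if:*

* **(a)** *its support is a string with at least three elements;*
* **(b)** *$n_k=0$ unless $0\le k\le11$;*
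* **(c)** *whenever $n_k>0$, both $n_k\le\sum_{i\ge1}c_{k-12i}$ and $n_k\le\sum_{i\ge1}c_{k+12i}$;*
* **(d)** *$0\le\sum_kk(m_k-n_k)<12\sum_k(m_k-n_k)$.*

*If the first inequality in (d) is strict, $\rho(T)$ can be chosen of finite order.*

**Corollary D.** *The three-term inequality holds for $k<0$ and for $k>11$. For each $0\le k\le11$ it can fail by an arbitrarily large amount. The least dimension of a counterexample is 13.*

Section 7 gives an explicit counterexample.

## 2. Proof of Theorem A

We use three published results.

**(St)** Every torsor over $K$ under a connected linear algebraic $K$-group has a $K$-point. This is Steinberg's theorem [St, Thm. 1.9], combined with Tsen's theorem.

**(SA)** For every semisimple $K$-group $\mathbf G$, not necessarily simply connected, $\mathbf G(K)$ is dense in the restricted product $\prod'_{y\in Y}\mathbf G(K_y)$. This is Colliot-Thélène's theorem [CT, Thm. 3.6]. It uses that $Y$ has a puncture.

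**(BT)** Let $\mu\in\mathrm{Out}$ have order $r$. Put $t=u^r$, normalise $v(t)=1$, and let
$$\mathfrak g_\mu=\{f\in\mathfrak g((u)):f(e^{2\pi i/r}u)=\mu f(u)\}.$$
Let $\mathbf G_\mu$ be its adjoint group over $\mathbb C((t))$. For $\theta\in C_\mu$, put
$$\mathfrak p_\theta=\{f\in\mathfrak g_\mu:v(f_0)\ge0,\ v(f_\alpha)\ge-\alpha(\theta)\text{ for all }\alpha\}.$$
Then $\mathfrak p_\theta$ and $\mathfrak p_{\theta'}$ are conjugate under $\mathbf G_\mu(\mathbb C((t)))$ if and only if the supports of the barycentric coordinates of $\theta$ and $\theta'$ agree modulo $\Omega_\mu$.

Statement (BT) is the Bruhat–Tits classification of parahoric subalgebras: they correspond to the facets of the building, and the adjoint group acts on facet types through $\Omega_\mu$ [Ti, §§2.5, 3]. The idea of replacing equivariant objects by parahoric ones comes from [BS]. The use of (St) for loop algebras comes from [Pi].

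**Step 1: $\mathfrak A=\mathfrak A(\rho)$ is a lattice.** Let $x\mapsto y$ and $e=|\Gamma_x|$. Put $\zeta=e^{2\pi i/e}$ and $\sigma=\rho(\gamma_x)$. Choose a coordinate $z$ at $x$ in which $\gamma_x$ is multiplication by $\zeta$.

Near $y$, the equivariant holomorphic maps form a free module over the functions of $t=z^e$. A basis is given by the elements $z^aw$, where $w$ runs through an eigenbasis of $\sigma$, with $\sigma w=\zeta^aw$ and $0\le a<e$. So the equivariant maps are the sections of a vector bundle on $Y$.

Near a puncture with monodromy $e^{2\pi iL}$, the function $q^{-L}f$ is single-valued. It is meromorphic exactly when $f$ has moderate growth. Extend the bundle over the puncture using this trivialisation.

By GAGA, $\mathfrak A$ is a projective $\mathcal O$-module of rank $\dim\mathfrak g$, with completions
$$\hat{\mathfrak A}_y=\{f\in\mathfrak g[[z]]:f(\zeta z)=\sigma f(z)\}.$$
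Put $\mathfrak A_K=\mathfrak A\otimes_{\mathcal O}K$. The same construction for $\bar\rho$ gives $\mathfrak A(\bar\rho)_K=\mathfrak q$. If $\mathcal K$ is the field of meromorphic functions on $X$, then
$$\mathfrak A_K\otimes_K\mathcal K=\mathfrak g\otimes\mathcal K=\mathfrak q\otimes_K\mathcal K .$$
Let $\mathbf G=\operatorname{Aut}(\mathfrak q)^0$, a semisimple $K$-group.

**Step 2: some $\Psi\in G(\mathcal K)$ maps $\mathfrak A_K$ onto $\mathfrak q$.** Let $\mathbf I$ be the $K$-variety of Lie algebra isomorphisms $\mathfrak A_K\to\mathfrak q$. Then $\mathbf I(\mathcal K)=(\operatorname{Aut}\mathfrak g)(\mathcal K)$. The action of $\Gamma$ on $\mathcal K$ induces on this set the action
$$\Psi\mapsto\bar\rho(\gamma)\,(\Psi\circ\gamma^{-1})\,\rho(\gamma)^{-1},$$
which preserves $G(\mathcal K)$. So the component $G_{\mathcal K}$ defines a $\mathcal K^\Gamma$-point of the finite $K$-scheme $\pi_0(\mathbf I)$.

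A meromorphic function on $Y$ that is algebraic over $K$ has no essential singularity at the punctures, so it lies in $K$. Our point of $\pi_0(\mathbf I)$ is therefore defined over $K$. The corresponding component is a $\mathbf G$-torsor, and (St) provides $\Psi$.

Put $\Lambda=\Psi(\mathfrak A)$. This is an $\mathcal O$-lattice in $\mathfrak q$.

**Step 3: the completions of $\Lambda$.** Take any $x\mapsto p\mapsto y$. Write
$$\sigma=g\,\mu\exp(2\pi i\operatorname{ad}\theta)\,g^{-1},\qquad g\in G,\quad\mu=\mu_p,\quad\theta\in C_\mu .$$
Expansion at $p$ identifies $\mathfrak q\otimes_KK_y$ with $\mathfrak g_\mu$, where $u=z^{e/r}$.

Since $\sigma^e=\mu^e=1$, all the numbers $e\alpha(\theta)$ are integers. Hence
$$\phi=z^{-e\operatorname{ad}\theta}g^{-1}\in G(\mathbb C((z))).$$
The equation $f(\zeta z)=\sigma f(z)$ is equivalent to $(\phi f)(\zeta z)=\mu\,(\phi f)(z)$. Therefore
$$\phi(\hat{\mathfrak A}_y)=\mathfrak g_\mu\cap z^{-e\operatorname{ad}\theta}\mathfrak g[[z]]=\mathfrak p_\theta .$$
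The map $\phi\Psi^{-1}$ is a $K_y$-automorphism of $\mathfrak g_\mu$ that lies in $G(\mathbb C((z)))$. So it belongs to $\mathbf G(K_y)$, and
$$\hat\Lambda_y\ \text{is }\mathbf G(K_y)\text{-conjugate to }\mathfrak p_\theta. \tag{2.1}$$
Likewise, two choices of $(g,\theta)$ for any $\sigma$ give conjugate subalgebras $\mathfrak p_\theta$. By (BT), $J(\sigma)$ is well defined.

**Step 4: locally conjugate lattices are conjugate.** Let $\Lambda,\Lambda'$ be $\mathcal O$-lattices in $\mathfrak q$ whose completions are $\mathbf G(K_y)$-conjugate for every $y$. Their completions are equal for almost all $y$. So the families $(g_y)$ with $g_y\hat\Lambda_y=\hat\Lambda'_y$ for all $y$ form a nonempty open subset of the restricted product.

By (SA), this set contains some $g\in\mathbf G(K)$. A lattice is determined by its completions, so $g\Lambda=\Lambda'$.

The completions of $\mathfrak N$ are the $\mathfrak p_{\theta_y}$. So (2.1) proves part 1.

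If two actions have equivalent data, replace $\rho$ by $\delta\rho\delta^{-1}$ and identify the curves by $\varphi$. Then $\Lambda$ and $\Lambda'$ lie in the same $\mathfrak q$, and they are locally conjugate by (2.1) and (BT). This proves the "if" in part 2.

**Step 5: the Lie algebra determines the datum.** We first show that the centroid of $\mathfrak A$ is $\mathcal O$. Let $\chi$ be a $\mathbb C$-linear endomorphism with $\chi[a,b]=[\chi a,b]$ for all $a,b$. For $s\in\mathcal O$,
$$[\chi(sa),b]=\chi[a,sb]=[\chi a,sb]=[s\chi a,b].$$
The centre of $\mathfrak A$ is zero, so $\chi$ is $\mathcal O$-linear. Since $\mathfrak A_K$ is absolutely simple, $\chi$ is multiplication by an element of $K$. This element preserves a lattice, so it lies in $\mathcal O$.

An isomorphism $\mathfrak A\to\mathfrak A'$ therefore identifies $Y$ with $Y'$, and is then $\mathcal O$-linear. It gives a $K$-isomorphism $\psi:\mathfrak q\to\mathfrak q'$ with $\psi\Lambda=\Lambda'$. Extending scalars to $\bar K$ shows that $\mathfrak g\cong\mathfrak g'$, so we may take $\mathfrak g=\mathfrak g'$.

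Embed $\mathbb C(\tilde Y)$ and $\mathbb C(\tilde Y')$ in $\bar K$. This gives homomorphisms $\epsilon,\epsilon':\operatorname{Gal}(\bar K/K)\to\mathrm{Out}$, with images $\Theta$ and $\Theta'$. The algebra $\mathfrak q$ is the fixed space of the maps $\epsilon(s)\otimes s$ on $\mathfrak g\otimes\bar K$, and similarly for $\mathfrak q'$.

Write $\psi=g\delta$, with $g\in G(\bar K)$ and $\delta\in\mathrm{Out}$. Galois equivariance says that $\psi\,\epsilon(s)=\epsilon'(s)\,{}^s\psi$. Projecting to $\mathrm{Out}$ gives $\epsilon'=\delta\epsilon\delta^{-1}$. So the two function fields coincide, and we obtain the required equivariant isomorphism $\varphi$.

After replacing $\rho$ by $\delta\rho\delta^{-1}$, we have $\mathfrak q=\mathfrak q'$ and $g\Lambda=\Lambda'$, with $g\in\mathbf G(K)$. By (2.1) and (BT), $J_p=J'_p$ for every $p$. This completes part 2.

**Step 6: existence.** Given a datum, put $Y=\Theta\backslash\tilde Y$. Let $y_1,\dots,y_n$ be the points over which $\mu_p\ne1$ or $J_p\ne J(1)$. Since $Y$ is not compact, $\pi_1(Y\setminus\{y_i\})$ has a free basis containing positively oriented loops $\gamma_i$ around the $y_i$.

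The cover $\tilde Y$ gives a surjection $\bar\rho$ of this group onto $\Theta$, with $\bar\rho(\gamma_i)=\mu_{p_i}$ for some $p_i$ over $y_i$. Choose a rational point $\theta_i\in C_{\mu_{p_i}}$ of type $J_{p_i}$. Define
$$\rho(\gamma_i)=\mu_{p_i}\exp(2\pi i\operatorname{ad}\theta_i),$$
and put $\rho=\bar\rho$ on the other generators.

The image $\Gamma$ of $\rho$ lies in the semidirect product of $\mathrm{Out}$ with the $N$-torsion of the maximal torus, for some $N$. So it is finite. The associated branched $\Gamma$-cover $X\to Y$ has the given datum. ∎

## 3. Proof of Theorem B

Every vector bundle on the compactified modular orbifold $\mathbb P(4,6)$ is a direct sum of line bundles of scalar modular forms [Me, CF]. We use this as follows.

**(F)** Let $Q:\mathbb H\to GL(V)$ be holomorphic, commute with $\rho(-I)$, and satisfy $Q(\tau+1)=\rho(T)Q(\tau)$. Then $Q$ defines an extension of the bundle of $\rho$ over the cusp. Let $M(\rho,Q)$ be the module of forms with $Q^{-1}F$ holomorphic at $q=0$. It has a homogeneous $S$-basis $F_1,\dots,F_d$, and the vectors $Q^{-1}F_i$ form a basis of $V$ at every point of $|q|<1$. If $Q=q^L$, the weights of the $F_i$ sum to $12\operatorname{tr}L$.

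**Lemma 3.1.** *If $V=\mathfrak g$ and both $\rho$ and $Q$ take values in $\operatorname{Aut}\mathfrak g$, then $M(\rho,Q)\cong\mathfrak g\otimes S$.*

*Proof.* The module $\mathfrak M=M(\rho,Q)$ is a graded Lie algebra over $S$. Its Killing form is the pointwise Killing form $\kappa$. The determinant
$$\det\kappa(F_i,F_j)=\det\kappa(Q^{-1}F_i,Q^{-1}F_j)$$
is a modular form with no zero in $\mathbb H$ or at the cusp. So it is a nonzero constant.

Let $S_+=(E_4,E_6)$. The graded Lie algebra $\mathfrak s=\mathfrak M/S_+\mathfrak M$ then has nondegenerate Killing form, so it is semisimple.

We lift the identity of $\mathfrak s$ successively to graded homomorphisms $\mathfrak s\to\mathfrak M/S_+^n\mathfrak M$. Each obstruction is a 2-cocycle of degree zero with values in a finite-dimensional graded $\mathfrak s$-module. By Whitehead's lemma it is a coboundary, and the degree zero part of a primitive gives the next lift.

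The tower stabilises in each degree, so we obtain a graded section $\mathfrak s\to\mathfrak M$. By the graded Nakayama lemma and equality of ranks, $\mathfrak s\otimes S\cong\mathfrak M$. Evaluation at any $\tau$ gives $\mathfrak s\cong\mathfrak g$. ∎

*Part 1.* If $\rho(T)$ has positive eigenvalues, its logarithm with real spectrum is a derivation of $\mathfrak g$. This logarithm equals $2\pi iL$. Apply the lemma with $Q=q^L$.

Conversely, the weights of any $\mathbb Z$-grading of $\mathfrak g$ sum to zero. So $\operatorname{tr}L=0$ by (F). The eigenvalues of $L$ have nonnegative real parts, so they are purely imaginary. Hence the eigenvalues of $\rho(T)$ are positive.

*Part 2.* Let $Z$ be the identity component of the centraliser of $\rho(-I)$, and suppose $\rho(T)\in Z$. Write its semisimple and unipotent parts as $e^{N_1}$ and $e^{N_2}$, with $N_1,N_2\in\operatorname{Lie}Z$ and $N_2$ nilpotent. Since $e^{N_1}$ commutes with $N_2$, the function $Q(\tau)=e^{\tau N_2}e^{\tau N_1}$ satisfies the hypotheses of the lemma. Both $Q$ and $Q^{-1}$ grow at most exponentially, so $M^!(\rho)=M(\rho,Q)[\Delta^{-1}]$.

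Conversely, restricting an isomorphism to $\mathfrak g\otimes1$ gives a holomorphic family of endomorphisms $\Phi(\tau)$ of the Lie algebra $\mathfrak g$. They are surjective by (F). If $H$ is the grading operator, then $\rho(-I)\Phi(\tau)=\Phi(\tau)(-1)^H$. Therefore $\Phi(\tau+t)\Phi(\tau)^{-1}$, for $0\le t\le1$, is a path from $1$ to $\rho(T)$ in the centraliser.

The last assertion holds because the conjugates of $T$ generate $SL_2(\mathbb Z)$. ∎

## 4. Connections, and necessity in Theorem C

Put $\vartheta=q\,d/dq$. The Serre derivative is $D=\vartheta-\frac k{12}E_2$ in weight $k$. It commutes with the slash action, and $D\Delta=0$.

Let $V=\bigoplus V_k$ be a finite-dimensional graded space whose weights all have the same parity. Put $m_k=\dim V_k$, and let $H$ act by $k$ on $V_k$. Put $\mathcal M=V\otimes S$. The identity
$$\frac{1-t^2}{(1-t^4)(1-t^6)}=\frac{1-t^2+t^4}{1-t^{12}}$$
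gives
$$\dim\mathcal M_{k+2}-\dim\mathcal M_k=\sum_{i\ge0}c_{k-12i}. \tag{4.1}$$

Let $\ell:\mathcal M\to V$ take constant terms. Its kernel on $\mathcal M_k$ is $\Delta\mathcal M_{k-12}$.

A *connection* is an operator $\nabla=1\otimes D+A$, where $A$ is an $S$-linear endomorphism of $\mathcal M$ of degree 2. Its *residue* is $L=\ell(A)+H/12$. Directly from the definitions,
$$\ell(\nabla F)=(L-k/12)\,\ell(F)\qquad(F\in\mathcal M_k). \tag{4.2}$$
The *dual connection* on $V^*\otimes S$ has grading $-H^t$, matrix $-A^t$ and residue $-L^t$.

**Lemma 4.1.** *Suppose that no two eigenvalues of the residue $L$ differ by a nonzero integer. Then there are a representation $\rho$ on $V$ with $\rho(T)=e^{2\pi iL}$ and a graded isomorphism $\mathcal M\cong M(\rho,q^L)$. Under it, $\nabla$ becomes $D$, and $\ell(F)$ becomes the value of $q^{-L}F$ at $q=0$. The dual connection gives the dual representation.*

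*Proof.* The equation
$$\vartheta\,\Xi=\Xi\,\big(A(\tau)+E_2(\tau)H/12\big)$$
has a nonresonant regular singularity at $q=0$, and no other singularity in $|q|<1$. So it has a unique solution $\Xi=q^LP(q)$ with $P$ holomorphic and invertible on the disc and $P(0)=1$.

The equation says that $D(\Xi v)=\Xi Av$ for homogeneous $v\in V$. Hence $\Xi(\gamma\tau)(c\tau+d)^{-H}$ is also a solution, so it equals $\rho(\gamma)\Xi(\tau)$ for a constant matrix $\rho(\gamma)$. This defines a representation with $\rho(T)=e^{2\pi iL}$.

For $F\in M_k(\rho,q^L)$, the $V_j$-components of $\Xi^{-1}F$ lie in $S_{k-j}$. So multiplication by $\Xi$ is the required isomorphism. The solution for the dual connection is $(\Xi^t)^{-1}$. ∎

Conversely, by (F), every irreducible $\rho$ arises in this way from $(M(\rho),D)$.

**Proof of necessity.** Let $\rho$ be irreducible, of dimension $d\ge3$.

*(a)* This is in [FM]; we recall the argument. If the support had a gap, the generators below it would span a $D$-stable submodule. Their values would then span a proper subspace of $V$ that is independent of $\tau$, and hence invariant.

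If the support were $\{k\}$ or $\{k,k+2\}$, then $\mathcal M_{k+4}=E_4\mathcal M_k$. Some nonzero $F\in\mathcal M_k$ would satisfy $D^2F=\lambda E_4F$. Its values would span an invariant subspace of dimension at most 2.

*(b) and (d).* We have $\dim\ell(\mathcal M_k)=\dim\mathcal M_k-\dim\mathcal M_{k-12}$. So (4.1) gives
$$\dim\ell(\mathcal M_{k+2})-\dim\ell(\mathcal M_k)=c_k .$$
By (4.2), $L-k/12$ maps $\ell(\mathcal M_k)$ into $\ell(\mathcal M_{k+2})$. We obtain the correct general form of the three-term inequality:
$$m_k\le m_{k-2}+m_{k+2}+\dim\ker(L-k/12). \tag{4.3}$$

Thus $k/12$ is an eigenvalue of $L$ of multiplicity at least $n_k$, which gives (b). Remove $n_k$ copies of $k/12$ from the spectrum, for each $k$. There remain $\sum(m_k-n_k)>0$ eigenvalues. They have real parts in $[0,1)$, and by (F) their sum is $\frac1{12}\sum k(m_k-n_k)$. This gives (d).

*(c)* A nonzero form of weight $k$ with $DF=0$ equals $\eta^{2k}v$, where $\eta$ is Dedekind's function, and then $v$ spans an invariant line. So $D$ is injective, and (4.1) gives $\sum_{i\ge0}c_{k-12i}\ge0$.

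The dual connection has profile $(m_{-k})$ and is also irreducible. So $\sum_{i\ge0}c_{k+12i}\ge0$ as well. ∎

## 5. An inverse eigenvalue theorem

Let $\operatorname{End}_i$ be the space of endomorphisms of $V$ that raise weights by $i$. Put
$$\mathfrak r=\operatorname{End}_2\oplus\bigoplus_{i\le-2}\operatorname{End}_i,\qquad\mathfrak e=\operatorname{End}_0\oplus\bigoplus_{i\le-4}\operatorname{End}_i .$$
Only even $i$ occur, so $\mathfrak e=\mathfrak r^\perp$ for the trace form.

The space $S_w$ contains a form with constant term 1 exactly when $w=0$ or $w\ge4$ is even. So the residues of connections form the affine space
$$\mathcal L(V)=H/12+\mathfrak r .$$

Call $V$ *good* if the characteristic polynomial map is dominant from $\mathcal L(V)$ to the space of monic polynomials of degree $\dim V$ whose roots sum to $\operatorname{tr}H/12$.

**Proposition 5.1.** *If the support of $V$ is a string with at least three elements and all $c_k\ge0$, then $V$ is good.*

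The proof imitates the construction of Schur representations of quivers by successive extensions. Call $L\in\mathcal L(V)$ *Schur* if its commutant in $\mathfrak e$ consists of scalars. This is an open condition on $L$.

**Step 1: $V$ is good if and only if a Schur element exists.** Goodness is equivalent to dominance of the map
$$GL(V)\times\mathcal L(V)\to\{N:\operatorname{tr}N=\operatorname{tr}H/12\},\qquad(g,L)\mapsto gLg^{-1}.$$
By equivariance and generic smoothness, this holds if and only if the differential is surjective at some point $(1,L)$. The image of that differential is $[\operatorname{End}V,L]+\mathfrak r$. Its orthogonal complement is the commutant of $L$ in $\mathfrak e$.

**Step 2: a string with all multiplicities one is good.** Let $v_0,\dots,v_r$ be a basis in increasing order of weight, and let $\lambda_i$ be the eigenvalue of $H/12$ on $v_i$. Define
$$Lv_i=\lambda_iv_i+v_{i+1}\quad(i<r),\qquad Lv_r=\lambda_rv_r+\sum_{i<r}b_iv_i .$$
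Then $L\in\mathcal L(V)$. With $p_i(x)=\prod_{j<i}(x-\lambda_j)$, its characteristic polynomial is $p_{r+1}-\sum_{i<r}b_ip_i$. This is an arbitrary monic polynomial with the prescribed sum of roots.

**Step 3: gluing.** For two profiles, put
$$\langle m',m''\rangle=\sum_km''_k\,(m'_{k-2}-m'_k+m'_{k+2}).$$
Suppose that $V'$ and $V''$ are good, both have dimension at least 2, and $\langle m',m''\rangle>0$. We claim that $V'\oplus V''$ is good.

By goodness and the dimension assumption, there are Schur elements $L'$ and $L''$ with disjoint spectra. The map $N\mapsto NL''-L'N$ is then bijective on $\operatorname{Hom}(V'',V')$. Moreover,
$$\dim\big(\mathfrak r\cap\operatorname{Hom}(V'',V')\big)-\dim\big(\mathfrak e\cap\operatorname{Hom}(V'',V')\big)=\langle m',m''\rangle>0 .$$
So there is $N\notin\mathfrak e$ with $NL''-L'N\in\mathfrak r$. Put
$$L=\begin{pmatrix}1&N\\0&1\end{pmatrix}\begin{pmatrix}L'&0\\0&L''\end{pmatrix}\begin{pmatrix}1&-N\\0&1\end{pmatrix}=\begin{pmatrix}L'&NL''-L'N\\0&L''\end{pmatrix}.$$
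Then $L\in\mathcal L(V'\oplus V'')$. Its commutant consists of the matrices
$$\begin{pmatrix}u'&Nu''-u'N\\0&u''\end{pmatrix},\qquad[u',L']=0,\quad[u'',L'']=0 .$$
If such a matrix lies in $\mathfrak e$, then $u'$ and $u''$ are scalars and $(u''-u')N\in\mathfrak e$. Hence $u'=u''$, and $L$ is Schur.

**Step 4: decomposition into strings.** Place $m_k$ vertices at level $k$. Between levels $k$ and $k+2$, draw a matching of size $\min(m_k,m_{k+2})$. At each level, use the first vertices for the upward matching and the last vertices for the downward one.

The inequality $c_k\ge0$ implies
$$\min(m_k,m_{k-2})+\min(m_k,m_{k+2})\ge m_k .$$
So no vertex is isolated. The components of this graph express $m$ as a sum of strings $I_1,\dots,I_s$, each with at least two elements.

For a string $I=\{a,\dots,b\}$ with $a<b$, the number $c_k(I)$ is 1 at $a-2$, at $b+2$ and at the interior points of $I$. It is 0 elsewhere. Hence $\langle I,J\rangle\ge0$ for any two of our strings. If $I\cup J$ is a string, then $\langle I,J\rangle>0$, unless $I=J$ has exactly two elements.

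Join two of the $I_i$ when their union is a string. This graph is connected, because the support has no gaps. Now delete the edges with zero pairing. Such an edge joins two copies of a two-element string $I$. The support is larger than $I$, so some string $J\ne I$ is joined to both copies. The graph therefore stays connected.

Order the strings so that each, after the first, has positive pairing with an earlier one. Steps 2 and 3 now prove the proposition by induction. ∎

## 6. Sufficiency in Theorem C

Assume (a)–(d).

**Step 1: removing the excess.** Put
$$m'_k=m_k-n_k=\min(m_k,\,m_{k-2}+m_{k+2}).$$
Then $m'$ has the same support as $m$. If $n_k>0$, then $m_k>m_{k\pm2}$, so
$$n_k>0\ \Longrightarrow\ n_{k\pm2}=0. \tag{6.1}$$

The sequence $m'$ satisfies the three-term inequality at every $k$:

* If $n_k>0$, it holds with equality, by (6.1).
* If $n_{k+2}>0$, then $m'_{k+2}=m_k+m_{k+4}\ge m'_k$. The case $n_{k-2}>0$ is symmetric.
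* Otherwise none of the three terms has changed.

Let $V'$ and $U$ be graded spaces with profiles $m'$ and $n$. By Proposition 5.1, $V'$ is good.

**Step 2: choosing the residue.** Put $\bar\lambda=\operatorname{tr}(H|_{V'})/(12\dim V')$. By (d), $0\le\bar\lambda<1$.

Consider the tuples $\lambda_j=\bar\lambda+iy_j$, where the real numbers $y_j$ sum to zero and have no vanishing nonempty proper subsum. These tuples are Zariski dense in the trace hyperplane. By goodness, there is $L'\in\mathcal L(V')$ such that:

* its eigenvalues have real parts in $[0,1)$;
* no nonempty proper subsum of its eigenvalues lies in $\frac1{12}\mathbb Z$.

If $\bar\lambda>0$, we can instead take the eigenvalues to be distinct rational numbers in $(0,1)$ with the second property. Such tuples are again Zariski dense.

Put $V=V'\oplus U$. Let $\nabla^0$ be the direct sum of a connection on $V'\otimes S$ with residue $L'$ and the connection $1\otimes D$ on $U\otimes S$. Consider the connections
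$$\nabla^B=\nabla^0+\Delta B,\qquad B\in\operatorname{End}_S(\mathcal M)\text{ of degree }-10 .$$
They all have residue $L=L'\oplus(H|_U)/12$. For every integer $k$,
$$\ker(L-k/12)=U_k. \tag{6.2}$$

By (b), all eigenvalues of $L$ have real part in $[0,1)$. So Lemma 4.1 gives representations $\rho_B$ with weight profile $m$. With the rational choice of eigenvalues, $\rho_B(T)$ has finite order. It remains to make $\rho_B$ irreducible.

**Step 3: choosing $B$.** We claim that, for generic $B$ and every $k$ with $n_k>0$,
$$\nabla^B\text{ is injective in weight }k,\ \text{ and its dual is injective in weight }-k. \tag{6.3}$$
These are finitely many Zariski open conditions on the vector space of all $B$. So it suffices to satisfy each of them separately.

Fix $k$ with $n_k>0$. By (b), $U_{k-12i}=0$ for $i\ge1$. By (4.2) and (6.2), an element of $\mathcal M_{k-12}$ killed by $\nabla^0$ is therefore divisible by every power of $\Delta$. So $\nabla^0$ is injective on $\mathcal M_{k-12}$.

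By (4.1) and (c), a complement $C$ to $\nabla^0\mathcal M_{k-12}$ in $\mathcal M_{k-10}$ has dimension
$$\dim C=\sum_{i\ge1}c_{k-12i}\ge n_k .$$
Let $B$ embed $U_k$ in $C$, and let it vanish on $V'$ and on the other $U_j$.

Suppose $F\in\mathcal M_k$ and $\nabla^BF=0$. By (4.2) and (6.2), $F=u+\Delta F'$ with $u\in U_k$ and $F'\in\mathcal M_{k-12}$. The element $F'$ involves only generators of weight at most $k-12$, so $BF'=0$. Hence
$$0=\nabla^BF=\Delta\,(Bu+\nabla^0F').$$
The choice of $C$ forces $u=0$ and $F'=0$.

The same argument applies to the dual connection, using the second inequality in (c). This proves the claim.

**Step 4: irreducibility.** Choose $B$ satisfying (6.3). Suppose that $0\ne W\subsetneq V$ is $\rho_B$-invariant. Since $L$ is a polynomial in $\rho_B(T)$, it preserves $W$. Therefore
$$W=(W\cap V')\oplus\bigoplus_k(W\cap U_k).$$
Every character of $SL_2(\mathbb Z)$ has order dividing 12, so $\operatorname{tr}(L|_W)\in\frac1{12}\mathbb Z$. By the choice of $L'$, either $W\cap V'=0$ or $W\supset V'$.

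In the first case, $W$ is a graded subspace of $U$. Let $\mathcal N\subset\mathcal M$ be the submodule of $W$-valued forms. By (F), the leading coefficients of a basis of $\mathcal N$ form a basis of $W$. The weights of this basis sum to $12\operatorname{tr}(L|_W)=\operatorname{tr}(H|_W)$.

A graded projection $V\to W$ induces a graded map $\mathcal N\to W\otimes S$. Its determinant has weight zero and nonzero constant term. So this map is an isomorphism.

Let $k$ be the least weight of $W$. Then $n_k>0$ and $\mathcal N_k\ne0$. But $\mathcal N_{k+2}=0$, by (6.1) and $S_2=0$. So $\nabla^B$ kills $\mathcal N_k$, contradicting (6.3).

In the second case, $W^\perp$ is a nonzero graded subspace of $U^*$ that is invariant under the dual representation. The same argument, with exponent matrix $-L^t$, contradicts the dual half of (6.3). This proves Theorem C. ∎

**Example.** The weights $(-2,-2,-2,0,0,0,2,4)$ satisfy (a)–(d) and sum to zero. For a corresponding $\rho$, the map $\operatorname{Ad}\Xi$ gives $M(\operatorname{Ad}\rho)\cong\mathfrak{sl}_8\otimes S$. The weights are not symmetric about zero, so this grading comes from no $\mathfrak{sl}_2$-triple. Theorem B thus produces graded algebras that do not occur in [KLV].

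## 7. The three-term inequality

**Proof of Corollary D.** The first assertion follows from (4.3).

Fix $0\le k\le11$ and $a\ge1$. On the weights $k-10,k-8,\dots,k+10$, take the multiplicities
$$a\cdot(1,1,1,1,1,3,1,1,1,1,1).$$
Then $n_k=a$, all other $n_j$ vanish, and $c_{k\pm12}=a$. Conditions (a)–(d) hold. So an irreducible representation of dimension $13a$ violates the inequality by $a$.

Conversely, the inequality holds in dimension 2, where the multiplicities are $(1,1)$. If $d\ge3$ and $n_k>0$, then (c) gives a weight at most $k-10$ and a weight at least $k+10$. By (a) there are at least eleven distinct weights, and $m_k\ge3$. Hence $d\ge13$. ∎

The following counterexample can be checked independently of Sections 5 and 6.

**Proposition 7.1.** *Consider the system*
$$\vartheta g_1=\Delta f,\qquad\vartheta g_2=E_4^3f,\qquad\vartheta^{11}f=E_4^3g_1+\Delta g_2, \tag{7.1}$$
*with $f$ of weight $-10$ and $g_1,g_2$ of weight $0$. Its monodromy $\rho$ is an irreducible 13-dimensional representation of $SL_2(\mathbb Z)$, and $\rho(T)$ is unipotent. The generator weights of $M(\rho)$ are*
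$$-10,-8,-6,-4,-2,\ 0,0,0,\ 2,4,6,8,10 .$$

*Proof.* By Bol's identity, $\vartheta^{11}$ is covariant from weight $-10$ to weight $12$. So in weight $-10$ we have $\vartheta^{11}=D^{11}+\sum_{i\le9}b_iD^i$, with $b_i\in S_{22-2i}$.

The system is therefore a connection with basis $g_1$, $g_2$ and $f_i=D^if$ for $0\le i\le10$. This basis has the stated weights. Taking constant terms in (7.1) gives
$$Lg_2=f_0,\qquad L^{11}f_0=g_1,\qquad Lg_1=0 .$$
By (4.2), $f_0,\dots,f_i$ and $f_0,Lf_0,\dots,L^if_0$ span the same subspace of $V$ for $i\le10$.

So $L$ is a single nilpotent Jordan block, with chain $g_2,f_0,Lf_0,\dots,L^{11}f_0=g_1$. Lemma 4.1 now gives everything except irreducibility.

For a scalar solution of (7.1), the expression
$$\sum_{i=0}^{10}(-1)^i\,\vartheta^if\;\vartheta^{10-i}f-2g_1g_2$$
has derivative $2f\vartheta^{11}f-2f(\Delta g_2+E_4^3g_1)=0$. The sum is the tenth Rankin–Cohen bracket of $f$ with itself, so the expression is covariant of weight zero. It thus defines an invariant quadratic form on the solution space. This form is visibly nondegenerate in the initial values.

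If $\rho$ were reducible, taking orthogonal complements would give an invariant subspace $W$ with $1\le\dim W\le6$. Since $L$ is a single Jordan block,
$$W\subset\langle L^6f_0,\dots,L^{11}f_0\rangle .$$

By (F), the generator weights of $M(\rho|_W)$ sum to zero. So there is a $W$-valued form $F$ of weight $k\le0$ with $0\ne\ell(F)\in W$. On the other hand,
$$\ell(\mathcal M_k)\subset\langle g_2,f_0,\dots,L^5f_0,g_1\rangle .$$
Hence $\ell(F)$ is a nonzero multiple of $g_1$, which forces $k=0$. Since $\mathcal M_{-12}=0$, the form $F$ is itself a multiple of $g_1$.

Then $Dg_1=\Delta f_0$ is $W$-valued, so the vector $f_0$ lies in $W$. This is a contradiction. ∎
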